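\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fib}{{\sf Fib}}
\newcommand{\Met}{{\sf Met}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pim}{\pi_1^m}

\title{Realization and vanishing of the metric fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Asao classified the metric fibrations over a metric space $X$ with a given fiber by the actions of the metric fundamental group $\pim(X)$. We extend this classification to the whole category of metric fibrations and determine its range: every group with a bi-invariant metric is isometrically isomorphic to some $\pim(X)$. We then carry out the classification, for arbitrary fibers, over large classes of Riemannian manifolds. The group $\pim$ vanishes for a generic metric on any closed manifold of dimension at least three, and for every closed surface of negative curvature. This gives, in each dimension $n\geq2$, conditions of the kind asked for by Kamiyama. Over any closed manifold of negative curvature, every metric fibration with compact fiber is trivial. In contrast, round spheres, Euclidean spaces and hyperbolic spaces of dimension at least two carry non-trivial metric fibrations.
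\end{abstract}

\section{Introduction}

Leinster \cite{L} introduced {\it metric fibrations} as a class of maps between metric spaces for which magnitude is multiplicative. Asao \cite{A} attached to each metric space $X$ a group $\pim(X)$ with a bi-invariant metric. His main theorem says that metric fibrations over $X$ with fiber $Y$ correspond, up to isomorphism, to conjugacy classes of Lipschitz homomorphisms $\pim(X)\to\Aut Y$.

To use this theorem one has to know $\pim(X)$. Asao computed it for cycle graphs. Kamiyama \cite{K} showed that it vanishes for locally finite metric graphs. He asked, for each $n\geq2$, which geometric conditions on an $n$-dimensional geodesic space force all metric fibrations over it to be trivial \cite[Question 1.1]{K}.

In this paper, we first complete the general classification.

\begin{thm}[Proposition \ref{whole}, Theorem \ref{real}]
The category of all metric fibrations over $X$ is equivalent to the category of Lipschitz actions of $\pim(X)$ on metric spaces, and $\pim(X)$ is recovered from the fiber functor. Every group $\G$ with a bi-invariant metric is isometrically isomorphic to $\pim(X)$ for some metric space $X$, which is finite if $\G$ is finite.
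\end{thm}

A consequence is that no algorithm decides whether all metric fibrations over a finite metric space are trivial (Corollary \ref{undec}).

Next we turn to Riemannian manifolds. Along a geodesic $\gamma$, parallel transport makes the Jacobi operators $R(t)=R(\,\cdot\,,\gamma'(t))\gamma'(t)$ into symmetric operators on the single space $\gamma'(0)^\perp$. We call $\gamma$ {\it irreducible} if
\begin{itemize}
\item[(a)] the $R(t)$ have no common invariant subspace other than $0$ and $\gamma'(0)^\perp$, and
\item[(b)] some linear combination of the $R(t)$ has a simple eigenvalue.
\end{itemize}
On manifolds of dimension $3$ or $4$, (b) follows from (a).

\begin{thm}[Theorem \ref{main}, Corollary \ref{generic}]
Let $M$ be a complete Riemannian manifold of dimension $n\geq3$ in which almost every geodesic is irreducible. Then $\pim(M)=0$. That is, every metric fibration over $M$, with any fiber, is trivial. This applies to
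\begin{enumerate}
\item a generic metric on any closed manifold of dimension $n\geq3$,
\item every closed manifold of non-constant negative curvature and odd dimension $n\neq7$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorems \ref{surface}, \ref{compact}]
Let $M$ be a closed Riemannian manifold of negative curvature. If $\dim M=2$, then $\pim(M)=0$. In every dimension, each metric fibration over $M$ with compact fiber is trivial.
\end{thm}

These statements fail without the hypotheses on the curvature.

\begin{prop}[Propositions \ref{flat}, \ref{sphere}]
For $n\geq2$, the groups $\pim(\R^n)$, $\pim(\mathbb H^n)$ and $\pim(S^n)$ are non-trivial. So is $\pim(B\times S^1)$ for the Riemannian product of a circle with any closed manifold $B$ of positive dimension.
\end{prop}

Our conditions are sufficient, and we do not claim that they are necessary. We do not know whether $\pim$ vanishes for closed hyperbolic manifolds of dimension at least three, or for generic metrics on closed surfaces.

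The closest earlier work that we know of concerns real-valued holonomy. If $d$ is the metric of the base, a real cocycle $f$ (Section \ref{conv}) is an antisymmetric function such that $d+f$ satisfies the triangle inequality. Such asymmetric distances occur in Hilbert's fourth problem \cite{AP} and in the study of geodesically reversible Finsler metrics \cite{F}. Proposition \ref{parallel} is a counterpart of the Helmholtz conditions for Finsler metrics with prescribed geodesics (see \cite{CMS}), and Corollary \ref{generic} is analogous to the geodesic rigidity of generic metrics \cite{Mat}. For an arbitrary fiber, the holonomy is neither commutative nor differentiable, and there is no Lie algebra. We therefore replace the curvature by a seminorm, defined by an upper limit in the manner of Clarke \cite{C}.

\section{Conventions}\label{conv}

In this section, we fix notation and recall what we use from \cite{A}. Manifolds are smooth, connected and without boundary.

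A $1$-Lipschitz map $\pi:E\to X$ is a {\it metric fibration} if, for all $p\in E$ and $x\in X$, there is $p_x\in\pi^{-1}x$ such that $d(p,p')=d(\pi p,x)+d(p_x,p')$ for all $p'\in\pi^{-1}x$. With the $1$-Lipschitz maps over $X$, these form a category $\Fib_X$. A fibration is {\it trivial} if it is isomorphic to the projection of an $L^1$-product. Put
\[
\exc(x,y,z)=d(x,y)+d(y,z)-d(x,z).
\]
By \cite[Section 3]{A}, $\Fib_X$ is equivalent to the category of {\it metric actions}. These are families of spaces $Fx$ and isometries $F_{xy}:Fx\to Fy$ with $F_{xx}={\rm id}$, $F_{yx}=F_{xy}^{-1}$ and $d(F_{yz}F_{xy}p,F_{xz}p)\leq\exc(x,y,z)$. Their morphisms are families of $1$-Lipschitz maps commuting with the $F_{xy}$.

A {\it metric group} is a group with a bi-invariant metric, and we write $|g|=d(g,e)$. A {\it morphism} of metric groups is a $1$-Lipschitz homomorphism.

\begin{df}
A {\it cocycle} on $X$ with values in a metric group $\G$ is a map $f:X\times X\to\G$ with
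\[
f(x,x)=e,\qquad f(y,x)=f(x,y)^{-1},\qquad d\big(f(x,y)f(y,z),f(x,z)\big)\leq\exc(x,y,z).
\]
Given a base point $o$, we call it {\it normalized} if $f(o,x)=e$ for all $x$. The {\it holonomy} of the polygon $x_1\cdots x_k$ is $f(x_1,x_2)f(x_2,x_3)\cdots f(x_k,x_1)$, and we denote its norm by $|x_1\cdots x_k|$.
\end{df}

This norm is invariant under cyclic permutation and reversal, and it is subadditive when a polygon is cut along a diagonal. In particular, {\it coning} from a point $c$ gives $|x_1\cdots x_k|\leq\sum_i|c\,x_ix_{i+1}|$. Replacing $f(x,y)$ by $f(o,x)f(x,y)f(y,o)$ normalizes a cocycle without changing these norms. A normalized cocycle satisfies $|f(x,y)|=|oxy|\leq2d(x,y)$, and hence is $4$-Lipschitz in each variable.

Consider tuples $(o,x_1,\dots,x_k,o)$. Inserting or deleting an entry $y$ between $x$ and $z$ costs $\exc(x,y,z)$ if $x\neq z$, and nothing if $x=z$. This generates a pseudometric, and $\pim(X)$ is the associated metric space. The product is concatenation, with the base point kept between the two factors. Write $[x,y]$ for the class of $(o,x,y,o)$. These elements generate $\pim(X)$ and form a normalized cocycle. Conversely, for a normalized cocycle, the holonomy of a tuple changes under each move by at most its cost. This gives the following form of \cite[Section 5]{A}.

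\begin{lem}\label{univ}
The assignment $\rho\mapsto(\rho[x,y])_{x,y}$ is a bijection from morphisms $\pim(X)\to\G$ to normalized cocycles with values in $\G$. \qed
\end{lem}

\section{The range of the classification}

In this section, we describe the whole category $\Fib_X$ and find all groups that occur in this description.

\subsection{$\Fib_X\simeq\pim(X)\text{-}\Met$}

Let $\G\text{-}\Met$ be the category of metric spaces with an isometric $\G$-action satisfying $d(gp,p)\leq|g|$, and of equivariant $1$-Lipschitz maps.

\begin{prop}\label{whole}
Taking the fiber over $o$ gives an equivalence $\Fib_X\simeq\pim(X)\text{-}\Met$. The automorphisms of the fiber functor $\Fib_X\to\Met$, normed by the supremum of their displacements, form a metric group isomorphic to $\pim(X)$. In particular, $\pim(X)=0$ if and only if every metric fibration over $X$ is trivial.
\end{prop}

\begin{proof}
For a metric action $F$, the formula $f(x,y)=F_{xo}F_{yx}F_{oy}$ defines a normalized cocycle with values in the group of isometries of $Fo$ of bounded displacement. So $Fo$ is an object of $\pim(X)\text{-}\Met$ by Lemma \ref{univ}. A morphism $\theta:F\to F'$ satisfies $\theta_x=F'_{ox}\theta_oF_{xo}$, and this formula defines a morphism exactly when $\theta_o$ is equivariant. Every object $Y$ arises from the action with $Fx=Y$ and $F_{yx}=[x,y]$.

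The group $\pim(X)$, acting on itself by left multiplication, represents the underlying set of the fiber. By the Yoneda lemma, the automorphisms of the fiber functor are the elements $g\in\pim(X)$. Such an element has displacement at most $|g|$ on every object, and exactly $|g|$ on $\pim(X)$.
\end{proof}

\subsection{Realization}

Take a set $S$, a function $w:S\to(0,\infty)$ and a set $\mathcal R\subset S^3$. On the group $\langle S\mid ab=c\text{ for }(a,b,c)\in\mathcal R\rangle$, take the largest bi-invariant pseudometric with $|a|\leq w(a)$ for $a\in S$. Let $\G(S,w,\mathcal R)$ be the quotient by the elements of norm zero. A morphism from it to a metric group is the same as an assignment of elements to $S$ that satisfies these relations and bounds.

\begin{thm}\label{real}
There is a metric space $X$ with $\pim(X)\cong\G(S,w,\mathcal R)$, which is finite if $S$ is finite. Hence every metric group $\G$ is isomorphic to some $\pim(X)$, with $X$ finite if $\G$ is finite.
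\end{thm}

\begin{proof}
The second claim follows from the first on taking $S=\G$, $\mathcal R=\{(a,b,ab)\}$, $w(a)=|a|$ for $a\neq e$, and $w(e)=1$.

We construct a graph whose vertices $v$ have heights $h(v)$, and whose edges have weights $s(v,v')$ and labels $f(v,v')=f(v',v)^{-1}$. For non-adjacent vertices we put $s=0$ and $f=e$. The base point $o$ is an isolated vertex of height $0$.

For each $a\in S$, take vertices $p_a,q_a$ of height $2w(a)$, joined by an edge of weight $w(a)$ with $f(p_a,q_a)=a$.

For each $(a,b,c)\in\mathcal R$, put $t=2\max\{w(a),w(b),w(c)\}$. Take five new vertices $x,y,z,u,r$ of heights $8t,6t,6t,4t,2t$, and the following edges. We call this subgraph a {\it block}.
\[
\begin{array}{c|cccccccc}
(v,v')&xy&zy&ux&zx&rx&zu&zr&ur\\ \hline
s&4t&3t&3t&t&t&2t&2t&2t\\
f&b&c&a&a&a&e&e&e
\end{array}
\]
For each $(v,g,\sigma)\in\{(u,a,t),(x,b,4t),(z,c,3t)\}$, add a vertex $k_v$ of height $\sigma+w(g)$. Join it to $v$ with weight $\sigma$ and to $p_g$ with weight $w(g)$, and put $f(v,k_v)=f(p_g,k_v)=g$.

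Let $X$ be the vertex set, with $d(v,v')=\frac12(h(v)+h(v'))-s(v,v')>0$ for $v\neq v'$. For distinct vertices we have
\[
\exc(v',v,v'')=h(v)+s(v',v'')-s(v',v)-s(v,v'').
\]
Suppose that $S$ is mapped to a metric group so that the relations and bounds hold. We claim that $|v'vv''|\leq\exc(v',v,v'')$. This shows both that $d$ is a metric and that $f$ is a normalized cocycle.

Every edge satisfies $|f(v,v')|\leq\min\{s(v,v'),\,h(v)-s(v,v')\}$, in either orientation. This proves the claim when at most one of $v',v''$ is adjacent to $v$.

Suppose that the three vertices are mutually adjacent. Then they lie in a block. There $f(v,v')=\phi(v)^{-1}\phi(v')$ on each edge, where $\phi(x)=a$, $\phi(y)=c$ and $\phi=e$ otherwise. So the holonomy is trivial. The excess is positive for $v=x,z$. It is $0$ for $v=y$, and it is $0$ or $2t$ for $v=u,r$.

Suppose finally that $v',v''$ are adjacent to $v$ but not to each other. If $v$ is some $p_g$ or some $k$, or if the triple is one of
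\begin{equation}\label{links}
(k_u,u,x),\qquad(k_x,x,y),\qquad(k_z,z,y)
\end{equation}
up to reversal, then the excess is zero and $f(v,v')=f(v,v'')$. In all remaining cases $v$ lies in a block, the excess is at least $t$, and each of the two labels has norm at most $t/2$. This proves the claim.

Conversely, let $f$ be any normalized cocycle on $X$. Since $\exc(v,o,v')=s(v,v')$, we have $f=e$ on non-adjacent pairs, and the element $a:=f(p_a,q_a)$ satisfies $|a|\leq w(a)$. We now use triples of excess zero. Those centered at $p_g$ and $k_v$ give $f(v,k_v)=f(p_g,k_v)=g$. Then \eqref{links} gives $f(u,x)=a$, $f(x,y)=b$ and $f(z,y)=c$. The triples $(o,r,u)$, $(o,r,z)$ and $(u,r,z)$ give $f=e$ on $ur$, $zr$ and $zu$. The triples $(z,u,x)$ and $(r,u,x)$ give $f(z,x)=f(r,x)=a$. Finally, $(z,y,x)$ gives $a=cb^{-1}$. So $f$ is the cocycle constructed above from a unique assignment. By Lemma \ref{univ}, the two metric groups have the same universal property.
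\end{proof}

\begin{cor}\label{undec}
No algorithm decides whether every metric fibration over a given finite metric space with integer distances is trivial.
\end{cor}

\begin{proof}
Any finite presentation can be rewritten so that all relations have the form $ab=c$. For $w=2$, the distances above are integers and the group underlying $\pim(X)$ is the presented group. Triviality of finitely presented groups is undecidable by the Adian--Rabin theorem \cite{R}.
\end{proof}

\section{The curvature of a cocycle}\label{curv}

In this section, $M$ is a complete Riemannian manifold of dimension $n\geq2$, and $f$ is a normalized cocycle on $M$ with values in an arbitrary metric group. We measure the infinitesimal holonomy of $f$. Local statements are made in a small convex ball with fixed coordinates, and constants are locally uniform.

We often use the following estimate. Let $y$ be an interior point of a geodesic segment from $x$ to $z$, with $d$ smooth near each of the three pairs. Then $\exc$ is smooth and non-negative near $(x,y,z)$, and vanishes at this triple. Hence
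\begin{equation}\label{thin}
|x'y'z'|\leq\exc(x',y',z')=O(\delta^2)\qquad\text{for $x',y',z'$ within $\delta$ of $x,y,z$.}
\end{equation}

\subsection{Seminorms}

Put
\[
q(x,x';y,y')=|xyx'y'|=d\big(f(x,y)f(y,x'),\,f(x,y')f(y',x')\big).
\]
This is symmetric under exchange of the two pairs, and it is a pseudometric in each pair. Cutting along $xx'$ gives $q\leq4d(x,x')$.

\begin{lem}\label{mixed}
Let $x_0\neq y_0$. For $x,x'$ near $x_0$ and $y,y'$ near $y_0$, we have $q(x,x';y,y')\leq C\,d(x,x')\,d(y,y')$.
\end{lem}

\begin{proof}
Coning from the midpoint of $x$ and $y$ and using \eqref{thin} gives $q\leq C'\max\{d(x,x'),d(y,y')\}^2$. Suppose that $0<\delta=d(x,x')\leq d(y,y')$. Divide the segment $yy'$ into at most $2d(y,y')/\delta$ pieces of length at most $\delta$, and add up the estimates. The other case is symmetric.
\end{proof}

\begin{df}
For $y,y'\neq x$ and $\xi\in T_xM$, we put
\[
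D_x(y,y';\xi)=\limsup_{x_1\to x,\ s\downarrow0}\frac{q(x_1,x_1+s\xi;y,y')}{s}.
\]
\end{df}

By the two bounds on $q$, this upper limit is unchanged if $x_1+s\xi$ is moved by $o(s)$, or if $y,y'$ are moved by $o(1)$. In particular, it does not depend on the coordinates.

\begin{lem}\label{D}
\begin{enumerate}
\item $D_x(y,y';\xi)$ is a seminorm in $\xi$ and a pseudometric in $(y,y')$. For $y'$ near $y$, it is at most $C|\xi|\,d(y,y')$.
\item It depends on $y$ and $y'$ only through the unoriented geodesics joining them to $x$.
\item For a $C^1$ curve $c:[0,1]\to M\setminus\{y,y'\}$ in the ball,
\[
q(c(0),c(1);y,y')\leq\sup_sD_{c(s)}(y,y';c'(s)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the triangle inequalities for $q$ and Lemma \ref{mixed}. Subadditivity in $\xi$ uses the freedom to move $x_1$.

For (2), by (1) it suffices to show that $D_x(y,y';\xi)=0$ when $x$ lies between $y$ and $y'$. Move $y'$ by $o(1)$ so that $x_1$ lies between $y$ and $y'$. Cutting along $yy'$ and using \eqref{thin} gives $q(x_1,x_1+s\xi;y,y')=O(s^2)$.

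For (3), the function $s\mapsto q(c(0),c(s);y,y')$ is Lipschitz, and its derivative is at most $D_{c(s)}(y,y';c'(s))$ wherever it exists.
\end{proof}

By (2), we may write $D_x(v,v';\xi)$ for non-zero $v,v'\in T_xM$. This depends only on the lines $\R v$ and $\R v'$.

\begin{df}
For $0\neq v\in T_xM$ and $a,\xi\in T_xM$, we put
\[
\nu_v(a,\xi)=\limsup_{(x_1,v_1)\to(x,v),\ t\downarrow0}\frac{D_{x_1}(v_1,v_1+ta;\xi)}{t}.
\]
\end{df}

This is a seminorm in each of $a$ and $\xi$. It is locally bounded and upper semicontinuous, and it satisfies $\nu_{\lambda v}(\lambda a,\xi)=\nu_v(a,\xi)$ and $\nu_v(v,\xi)=0$. The function $v\mapsto D_x(v_0,v;\xi)$ is Lipschitz on the unit sphere $S_xM$, and its upper directional derivatives satisfy
\begin{equation}\label{deriv}
|\partial_aD_x(v_0,\,\cdot\,;\xi)|(v)\leq\nu_v(a,\xi).
\end{equation}

\subsection{Invariance along geodesics}

Let $\gamma$ be a unit speed geodesic. We identify its normal spaces with $\R^{n-1}$ by parallel transport. Let $J_{rs}a$ be the value at time $s$ of the Jacobi field $J$ with $J(r)=0$ and $J'(r)=a$. We have the standard identities
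\begin{equation}\label{jacobi}
J_{sr}=-J_{rs}^T,\qquad K_{rs}:=\frac{J_{rs}}{s-r}=I-\frac{(s-r)^2}{6}R(r)+O(|s-r|^3).
\end{equation}

\begin{prop}\label{parallel}
We have $\nu_v(a,v)=0$. The restriction $\nu$ of $\nu_{\gamma'(r)}$ to $\R^{n-1}\times\R^{n-1}$ does not depend on $r$, and $\nu(a,b)=\nu(b,a)$. The Lie algebra of the closed group
\[
H=\{g\in GL_{n-1}(\R)\mid\nu(ga,g^{-T}b)=\nu(a,b)\text{ for all }a,b\}
\]
contains every $R(r)$.
\end{prop}

\begin{proof}
For nearby points $x\neq y$, put
\[
N_{x,y}(\xi,\eta)=\limsup_{(x_1,y_1)\to(x,y),\ s,t\downarrow0}\frac{q(x_1,x_1+s\xi;y_1,y_1+t\eta)}{st}.
\]
Then $N_{x,y}(\xi,\eta)=N_{y,x}(\eta,\xi)$. We also have
\[
N_{x,y}(\xi,\eta)=\limsup_{(x_1,y_1)\to(x,y),\ t\downarrow0}\frac{D_{x_1}(y_1,y_1+t\eta;\xi)}{t}.
\]
Here $\geq$ holds by the definition of $D$, and $\leq$ holds by Lemma \ref{D} (3). Changing variables by the exponential map and using Lemma \ref{D} (1), we obtain
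\[
N_{x,\exp_xv}\big(\xi,(d\exp_x)_va\big)=\nu_v(a,\xi).
\]
So $N$ vanishes when $\eta$ is tangent to the geodesic $xy$. By symmetry it also vanishes when $\xi$ is tangent, which gives $\nu_v(a,v)=0$.

Write $\nu_r$ for the restriction of $\nu_{\gamma'(r)}$. For nearby $r\neq s$ we have
\[
\nu_r(a,J_{sr}b)=N_{\gamma(r),\gamma(s)}(J_{sr}b,J_{rs}a)=\nu_s(b,J_{rs}a).
\]
By \eqref{jacobi}, this can be rewritten as
\begin{equation}\label{swap}
\nu_s(b,a)=\nu_r(K_{rs}^{-1}a,K_{rs}^Tb).
\end{equation}
Thus $\nu_s(b,a)=\nu_r(a,b)+O((s-r)^2)$ for unit vectors $a,b$. Apply this to the pairs of times $(r,r+h)$, $(r+h,r+2h)$ and $(r,r+2h)$, and let $h\to0$. It follows that $\nu_r$ is symmetric. Then $\nu_s-\nu_r=O((s-r)^2)$, so $\nu_r$ is constant in $r$.

Now \eqref{swap} says that $K_{rs}\in H$. By \eqref{jacobi}, for each $\tau\in\R$, suitable integer powers of $K_{rs}$ converge to $\exp(\tau R(r))$ as $s\to r$.
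\end{proof}

\subsection{A criterion for triviality}

\begin{lem}\label{crit}
Suppose that each point of $M$ has a neighborhood in which all triangles have trivial holonomy. Then $f\equiv e$. The hypothesis holds if $D_x=0$ for almost every $x$.
\end{lem}

\begin{proof}
The product of the values of $f$ along a fine subdivision of a path depends only on the homotopy class of the path. For a minimal geodesic from $x$ to $y$, it equals $f(x,y)$.

Fix $x_0$. For $x$ near $x_0$, the element $f(x_0,x)=f(x_0,x)f(x,o)$ is the product along a path from $x_0$ to $o$ of bounded length. Since $M$ is complete, such paths lie in finitely many homotopy classes. So the continuous map $x\mapsto f(x_0,x)$ takes finitely many values near $x_0$, and therefore equals $e$ near $x_0$. By the hypothesis, $f(x,x')=e$ for all $x,x'$ near $x_0$. Subdividing minimal geodesics gives $f\equiv e$.

Suppose that $D_x=0$ almost everywhere. For $y,y'$ in a small convex ball, the Lipschitz function $x\mapsto q(y,x;y,y')=|yxy'|$ has derivative zero almost everywhere in the ball. It vanishes at $x=y$, so it vanishes identically.
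\end{proof}

\section{$\pim(M)=0$}

In this section, we prove the vanishing theorems. In the first two subsections, we apply Section \ref{curv} to the cocycle $f(x,y)=[x,y]$, whose values generate $\pim(M)$.

\subsection{Dimension at least three}

\begin{lem}\label{linear}
If $n\geq3$ and $\gamma$ is irreducible, then $\nu(a,b)=0$ whenever $a\perp b$.
\end{lem}

\begin{proof}
Put $m=n-1$, and let $\A$ be the cone of all $a\in\R^m$ such that $\nu(a,b)=0$ for every $b\perp a$. It is invariant under $H$. Since $\nu$ is symmetric and subadditive in each variable,
\begin{equation}\label{span}
\text{if $\A\cap b^\perp$ spans $b^\perp$, then $b\in\A$.}
\end{equation}

Let $X$ be a linear combination of the $R(t)$ with a simple eigenvalue $\lambda$, and let $a_0$ be a corresponding eigenvector. If $Xb=\mu b$ with $\mu\neq\lambda$, then invariance under $\exp(\tau X)$ gives $\nu(a_0,b)=e^{\tau(\lambda-\mu)}\nu(a_0,b)$ for all $\tau$. Hence $\nu(a_0,b)=0$, and so $a_0\in\A$.

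If $m=2$, then by (a) two of the $R(t)$ do not commute. Their commutator generates the rotation group, which therefore lies in $H$. So $\A=\R^2$.

Let $m\geq3$. By (a), the orbit of $a_0$ under the group generated by the $\exp(\tau R(t))$ spans $\R^m$. Write $m$ independent points of this orbit as $\exp(\tau_1R(t_1))\cdots\exp(\tau_kR(t_k))a_0$ with common $t_1,\dots,t_k$. Interpolating the $\tau_i$ by polynomials gives a real analytic curve $a(s)$ in $\A$ that spans $\R^m$.

The Wronskian of this curve is non-zero at some point. By Rolle's theorem, on a small interval around that point, each function $\langle a(s),b\rangle$ with $b\neq0$ has at most $m-1$ zeros, counted with multiplicity. In particular, the values of $a$ at any $m$ distinct points of the interval are independent. Choose $b\neq0$ orthogonal to the values at $m-1$ distinct interior points. These zeros are simple, so they persist when $b$ is perturbed. By \eqref{span}, $b$ is an interior point of $\A$.

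If $b\neq0$ is an interior point of $\A$ and $0\neq c\perp b$, then $c$ is an interior point too. Indeed, for $c'$ near $c$, the hyperplane $c'^\perp$ meets the interior of $\A$, so \eqref{span} applies. Since $m\geq3$, every vector is orthogonal to some non-zero $c\perp b$. Hence $\A=\R^m$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be complete of dimension $n\geq3$. Suppose that the geodesic tangent to almost every unit vector is irreducible. Then $\pim(M)=0$.
\end{thm}

\begin{proof}
By Fubini's theorem, for almost every $x$, the geodesic tangent to almost every $v\in S_xM$ is irreducible. Fix such an $x$, a vector $0\neq\xi\in T_xM$, and $v_0\in S_xM$.

By Proposition \ref{parallel} and Lemma \ref{linear}, for almost every $v$ we have $\nu_v(a,\xi)=0$ whenever $a$ is orthogonal to $v$ and $\xi$. These $a$ are the tangent vectors of the level sets of $\langle v,\xi\rangle$ on $S_xM$, and the level sets are connected because $n\geq3$. By \eqref{deriv}, Fubini's theorem and continuity, the Lipschitz function $D_x(v_0,\,\cdot\,;\xi)$ is constant on each level set. Thus, for unit vectors $v_0$ and $v$,
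\[
D_x(v_0,v;\xi)=0\qquad\text{whenever }\xi\perp v_0-v.
\]
Since $D_x$ depends only on the line $\R v$, the same holds whenever $\xi\perp v_0+v$. For $v\neq\pm v_0$, these two hyperplanes span $T_xM$. As $D_x$ is a seminorm in $\xi$, we get $D_x=0$. Lemma \ref{crit} completes the proof.
\end{proof}

\begin{cor}\label{generic}
Let $M$ be a closed manifold of dimension $n\geq3$. Then $\pim(M)=0$ for a residual set of metrics in the $C^\infty$ topology. If $n$ is odd and $n\neq7$, then $\pim(M)=0$ for every metric of non-constant negative sectional curvature.
\end{cor}

\begin{proof}
Call $v\neq0$ {\it good} if, along its geodesic, $R(0)$ has simple spectrum and the only symmetric operators commuting with both $R(0)$ and $R'(0)$ are scalars. This geodesic is then irreducible.

The two conditions say that certain linear maps have maximal rank, and these maps depend rationally on $v$ and the $3$-jet of the metric. So the pairs of a jet and a vector that is not good form an algebraic set. This set is proper, because the metric $(1-\langle S(t)u,u\rangle)dt^2+|du|^2$ has Jacobi operators $S(t)$ along the axis $u=0$, for any symmetric matrices $S(t)$.

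Thus the jets with no good vector form a finite union of submanifolds of positive codimension. By Thom's transversality theorem, for a residual set of metrics they occur only on a null set of points. At every other point, almost every vector is good.

For the second claim, we may check irreducibility on an oriented cover. Its frame flow is ergodic by Brin and Gromov \cite{BG}, so almost every orbit is dense in the oriented frame bundle. By Schur's lemma on sectional curvature, some Jacobi operator is not scalar. Along almost every geodesic, the span of the $R(t)$ therefore contains all $SO(n-1)$-conjugates of a non-scalar symmetric matrix. Modulo scalars, it then contains all symmetric matrices. This gives (a) and (b).
\end{proof}

\subsection{Surfaces}

In dimension two, the group $H$ gives no information, and we use the cut locus instead. We write $\Phi_t$ for the geodesic flow on the unit tangent bundle $SM$.

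\begin{thm}\label{surface}
If $M$ is a closed surface of negative curvature, then $\pim(M)=0$.
\end{thm}

\begin{proof}
Put $c(v)=\nu_v(a,a)$, where $a$ is a unit normal to $v\in SM$. This function is measurable, and it is invariant under $\Phi_t$ by Proposition \ref{parallel}. The flow is ergodic \cite{An}, so $c$ is constant almost everywhere. We show that $c$ vanishes on a non-empty open set. Then $D_x=0$ for almost every $x$ by \eqref{deriv}, and Lemma \ref{crit} applies.

We work in the universal cover, with distance $d$, and write $d_M$ for the distance between images in $M$. Holonomies always refer to these images.

{\it Step 1: two minimal geodesics.} Let $g\neq1$ be a deck transformation of least translation length $2L$. Take $y_*$ on its axis, and let $x_*$ be the midpoint of $y_*$ and $gy_*$. Distinct points of the orbit of $y_*$ are at least $2L$ apart. So any other point of this orbit within distance $L$ of $x_*$ is opposite to $y_*$ on a geodesic through $x_*$, and equals $gy_*$. Hence
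\begin{equation}\label{min}
d_M(x,y)=\min\{d(x,y),d(x,gy)\}\qquad\text{for $(x,y)$ near $(x_*,y_*)$.}
\end{equation}

Fix $y_0$ near $y_*$ and off the axis. Let $\ell$ be the geodesic from $y_0$ through $gy_0$. Let $x_0$ be the midpoint of these two points, and $v_0$ the direction of $\ell$ at $x_0$. Since $\ell$ is not the axis, it crosses $g^{-1}\ell$ at $y_0$ at an angle $\beta\in(0,\pi)$.

For unit vectors $(x,v)$ near $(x_0,v_0)$, the equation $t-d(x,g^{-1}\exp_xtv)=0$ has a smooth solution $t$ near $d(x_0,y_0)$, because its $t$-derivative there is $1+\cos\beta>0$. Put $y(x,v)=g^{-1}\exp_xtv$. Let $\sigma=\sigma(x,v)$ be the unit vector at $x$ pointing to $y(x,v)$. By \eqref{min}, both $v$ and $\sigma$ are initial vectors of minimal geodesics in $M$ from $x$ to $y(x,v)$.

Let $\Delta(x,v)$ be the oriented angle from $v$ to $-\sigma$. Then $\Delta(x_0,v_0)=0$. As $(x,v)$ passes through $(x_0,v_0)$ along the flow, $y(x,v)$ moves along $g^{-1}\ell$ with speed $2/(1+\cos\beta)$, and hence transversally to $\ell$. So the derivative of $\Delta$ along the flow is non-zero at $(x_0,v_0)$.

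{\it Step 2: a vanishing direction.} We claim that
\begin{equation}\label{cut}
D_x(v,\sigma;\xi)=0\qquad\text{for }\xi\perp v-\sigma.
\end{equation}
For $x_1\to x$, choose unit vectors $v_1\to v$ at $x_1$, and put $y_1=y(x_1,v_1)$. Let $p,p'$ be the points at a fixed small distance from $x_1$ on the segments to $gy_1$ and $y_1$. The bisector of $y_1$ and $gy_1$ is a smooth curve through $x_1$ with normal $v_1-\sigma(x_1,v_1)$. So it contains a point $x_2=x_1+s\xi+o(s)$.

In $M$, the triples $(x_1,p,y_1)$ and $(x_1,p',y_1)$ have excess zero. By \eqref{min}, we have $d_M(x_2,y_1)=d(x_2,y_1)=d(x_2,gy_1)$. Hence the excesses of $(x_2,p,y_1)$ and $(x_2,p',y_1)$ can both be computed in the universal cover, where they are $O(s^2)$ by \eqref{thin}. Coning from $y_1$ gives $q(x_1,x_2;p,p')=O(s^2)$, which proves \eqref{cut}.

Since $\nu_{v'}(a,v')=0$, we have $\nu_{v'}(a,v)\leq C|a||v-v'|$ for unit vectors $v'$. Integrating \eqref{deriv} from $v$ to $-\sigma$ gives $D_x(v,\sigma;v)\leq C\Delta^2$. The vector $v-\sigma$ is close to $2v$, so together with \eqref{cut} this yields
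\begin{equation}\label{quad}
D_x(v,\sigma;\xi)\leq C\Delta(x,v)^2|\xi|\qquad\text{for all }\xi.
\end{equation}

{\it Step 3: an open set.} Fix a small $r>0$. Let $(z,w)$ be near $\Phi_r(x_0,v_0)$, and let $z'$ be near $z$. We look for $t$ near $r$ such that, for $(x,v)=\Phi_{-t}(z,w)$, the angle $\Delta(x,v)$ equals the oriented angle at $x$ from $z$ to $z'$. The latter angle vanishes identically when $z'=z$. So Step 1 and the implicit function theorem give a smooth solution $x=x(z,w,z')$. At this point, \eqref{quad} reads
\[
D_x(z,z';\xi)\leq C\,d(z,z')^2|\xi|.
\]
Let $w$ run along a short arc from $w_1$ to $w_2$. Lemma \ref{D} (3) gives
\[
q\big(z,z';\,x(z,w_1,z'),\,x(z,w_2,z')\big)\leq C\,d(z,z')^2,
\]
uniformly in $z$. The point $x(z,w_i,z')$ depends continuously on the data and lies on the geodesic tangent to $w_i$. Dividing by $d(z,z')$ and taking the upper limit, we obtain $D_z(w_1,w_2;\,\cdot\,)=0$. This holds for all $(z,w_1)$ and $(z,w_2)$ near $\Phi_r(x_0,v_0)$, so $c$ vanishes near that vector.
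\end{proof}

\subsection{Compact fibers}

\begin{thm}\label{compact}
Over a closed manifold $M$ of negative curvature, every metric fibration with compact fiber is trivial.
\end{thm}

\begin{proof}
The isometry group of the fiber is compact. By Proposition \ref{whole} and the Peter--Weyl theorem, it suffices to show that every continuous homomorphism $\rho:\pim(M)\to U(k)$ is trivial.

Choose $\epsilon>0$ such that $\|\rho(g)-1\|\leq1$ for $|g|\leq\epsilon$. For such $g\neq e$, apply this to $g^j$ for all $j\leq\epsilon/|g|$. It shows that the eigenvalues of $\rho(g)$ have arguments $O(|g|/\epsilon)$. So $\rho$ is Lipschitz. After rescaling the operator norm, $f(x,y)=\rho[x,y]$ is a normalized cocycle, and Section \ref{curv} applies.

{\it Step 1: an invariant function.} The form $B(x,y)=f(x,y)\,d_xf(y,x)$ exists almost everywhere, and
\[
\|(B(x,y)-B(x,y'))\xi\|\leq C\,D_x(y,y';\xi).
\]
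So for almost every $x$ it defines a Lipschitz function $B(x,v)$ of the line $\R v$. Put $\varphi_v(a,\xi)=\partial_aB(x,v)\xi$. This satisfies $\|\varphi_v(a,\xi)\|\leq C\nu_v(a,\xi)$, and hence $\varphi_v(a,v)=0$. Therefore the odd, $1$-homogeneous function $A(v)=B(x,v)v$ on $T_xM\setminus0$ has gradient $B$ and Hessian $\varphi$. Its Laplacian $\psi=\operatorname{tr}\varphi$ is a bounded measurable matrix-valued function on $SM$, with $\psi(-v)=-\psi(v)$.

For $h=f(y,x)$ we have $d_xh=hB(x,y)$ and $d_yh=-B(y,x)h$. Equating the mixed distributional derivatives of $h$ gives $\partial_xB(y,x)=-\Ad(h)\,\partial_yB(x,y)$ almost everywhere. For $x=\gamma(r)$ and $y=\gamma(s)$, this reads
\[
\varphi_{\gamma'(s)}(b,J_{rs}a)=\Ad(h)\,\varphi_{\gamma'(r)}(a,J_{rs}^Tb).
\]
Put $b=e_i$ and $a=J_{rs}^{-1}e_i$ for an orthonormal basis $(e_i)$, and sum over $i$. We obtain
\begin{equation}\label{inv}
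\psi(\Phi_tw)=\Ad(u_t(w))\,\psi(w)\qquad\text{almost everywhere.}
\end{equation}
Here $u_t(w)=f(\gamma_w(t),\gamma_w(0))$ for small $t$, where $\gamma_w$ is the geodesic tangent to $w$. We extend it to all $t$ by $u_{s+t}(w)=u_s(\Phi_tw)u_t(w)$.

{\it Step 2: approximate transport.} Fix a small $r>0$. For nearby $w,w'\in SM$ with footpoints $x,x'$, put $Q(w',w)=f(x',y)f(y,x)$, where $y=\gamma_w(2r)$. Then $Q(w',w)=1$ if $x'=x$, and $Q(\Phi_tw,w)=u_t(w)$ for small $t$. For vectors within $\delta$ of each other, we have
\begin{align}
Q(w'',w')Q(w',w)&=Q(w'',w)+O(\delta^2),\label{Q1}\\
u_r(w')Q(w',w)&=Q(\Phi_rw',\Phi_rw)\,u_r(w)+O(\delta^2).\label{Q2}
\end{align}
The first formula follows from Lemma \ref{mixed}. In the second, both sides equal $f(\gamma_{w'}(r),y)f(y,x)+O(\delta^2)$ by \eqref{thin}.

If $w,w'$ lie on a local strong stable leaf, their orbits converge exponentially. Iterating \eqref{Q2}, we find that
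\begin{equation}\label{hol}
\lim_{t\to\infty}u_t(w')^{-1}u_t(w)=Q(w',w)+O(\delta^2),
\end{equation}
where the convergence is uniform. The same holds on strong unstable leaves as $t\to-\infty$.

{\it Step 3: Hopf's argument.} The operators $(U_t\chi)(w)=\Ad(u_t(w))^{-1}\chi(\Phi_tw)$ form a unitary flow on the matrix-valued $L^2$ functions on $SM$. This flow fixes $\psi$ by \eqref{inv}. Choose continuous $\chi_j$ with $\|\chi_j-\psi\|_2\leq2^{-j}$. For any positive $T_j$, the averages $T_j^{-1}\int_0^{T_j}U_{\pm t}\chi_j\,dt$ then converge to $\psi$ almost everywhere.

Let $T_j$ grow fast enough. Then these averages are asymptotically equivariant under $u_t$ along short flow segments, and under the limits \eqref{hol} along local strong stable or unstable leaves. So there is a set $Z$ of full measure such that
\begin{equation}\label{hopf}
\psi(w')=\Ad(Q(w',w))\,\psi(w)+O(d(w,w')^2)
\end{equation}
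whenever $w,w'\in Z$ lie on a common local weak stable or weak unstable leaf.

The foliations are absolutely continuous \cite{An}. So for almost every nearby pair $w,w'$, the local strong stable leaf of $w$ meets the local weak unstable leaf of $w'$ in a point of $Z$. This point is at distance $O(d(w,w'))$ from both. By \eqref{Q1}, the estimate \eqref{hopf} holds for almost every nearby pair. Since $Q(w',w)=1+O(d(w,w'))$, the function $\psi$ agrees almost everywhere with a Lipschitz function. For that function, \eqref{hopf} holds for all nearby pairs.

On a sphere $S_xM$ we have $Q=1$, so $\psi$ is constant there. Being odd, it vanishes. Thus, for almost every $x$, the function $A$ is harmonic and $1$-homogeneous, and hence linear. So $B(x,v)$ does not depend on $v$.

Consequently, for almost all $y,y'$ in a small convex ball, $x\mapsto f(y,x)f(x,y')$ has derivative zero almost everywhere. By continuity, all triangles in the ball have trivial holonomy. Lemma \ref{crit} gives $f\equiv1$.
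\end{proof}

\section{Examples}

In this section, we construct non-trivial metric fibrations over Riemannian manifolds. It suffices to give a cocycle, or a metric action, for which some triangle has non-trivial holonomy. The first construction starts from an asymmetric norm, the classical source of asymmetric solutions of Hilbert's fourth problem (see \cite{AP}).

\begin{prop}\label{flat}
Let $B$ be a complete Riemannian manifold of positive dimension. There is a non-trivial metric fibration with fiber $\R$ over the Riemannian product $B\times\R$. The same holds over $B\times S^1$ if $B$ is closed, and over $\mathbb H^n$ for $n\geq2$.
\end{prop}

\begin{proof}
Let $h(r,t)\not\equiv0$ be positively $1$-homogeneous, smooth away from $0$, even in $r$, odd in $t$, and supported in $|t|\leq\epsilon|r|$. Scale it so that both functions $N_\pm=\sqrt{r^2+t^2}\pm h$ are convex. They are then subadditive and non-decreasing in $|r|$. On $B\times\R$, put
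\[
f((b,t),(b',t'))=h(d_B(b,b'),t'-t).
\]
Both $d+f$ and $d-f$ satisfy the triangle inequality, so $f$ is a real cocycle. Since $h$ is not linear, some small triangle in the product of a geodesic with $\R$ has non-zero holonomy.

For $S^1=\R/2\Z$, choose $\epsilon$ with $\epsilon\operatorname{diam}B<1$, and take $t'-t$ in $[-1,1]$. For $0\leq r\leq\operatorname{diam}B$, the function $N_\pm(r,\,\cdot\,)$ equals $\sqrt{r^2+t^2}$ when $|t|\geq1$. By convexity, it is at most $\sqrt{r^2+1}$ on $[-1,1]$. So $d\pm f$ is the minimum of $N_\pm$ over all lifts, and again satisfies the triangle inequality. Other circles are obtained by rescaling.

For $\mathbb H^n$, restrict the cocycle on $\R^{n-1}\times\R$ to the Klein ball. By Crofton's formula, in both geometries $\exc(x,y,z)$ is a fixed multiple of the measure of the hyperplanes separating $y$ from $x$ and $z$. On the hyperplanes $\langle\,\cdot\,,\theta\rangle=p$, the hyperbolic measure $(1-p^2)^{-(n+1)/2}dp\,d\theta$ dominates the Euclidean measure $dp\,d\theta$. So the restriction is a cocycle for the hyperbolic metric.
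\end{proof}

The last example adapts the ADHM construction \cite{ADHM} in its split signature form \cite{Mas}.

\begin{prop}\label{sphere}
For $n\geq2$, there is a non-trivial metric fibration over the round sphere $S^n$ with compact fiber.
\end{prop}

\begin{proof}
Let $S$ be a non-zero Euclidean space with symmetric operators $\gamma_a$, linear in $a\in\R^{n+1}$, such that $\gamma_a\gamma_b+\gamma_b\gamma_a=2\langle a,b\rangle$. Give $\operatorname{Hom}(\R^{n+1},S)\oplus S$ the quadratic form $|u|^2-|s|^2$. For $a\in S^n$, the subspace
\[
I_a=\{(\langle a,\,\cdot\,\rangle s,\gamma_as)\mid s\in S\}
\]
is isotropic, and $E_a=I_a^\perp/I_a$ is positive definite. For a plane $P$ with orthonormal basis $a,b$, the space $I_a\oplus I_b$ is non-degenerate and depends only on $P$. Its orthogonal complement $V_P$ projects isometrically onto $E_c$ for every unit vector $c\in P$. For $x\neq\pm y$, define $F_{xy}:E_x\to E_y$ through the space $V_P$ of the plane spanned by $x$ and $y$. For $x=\pm y$, let it be the identity. Triples on a great circle have trivial holonomy.

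The spaces $V_P$ form a Euclidean vector bundle over the Grassmannian, with a connection given by orthogonal projection. Let $\kappa>0$ bound its curvature. Along a family of planes containing $c$, a section with constant image in $E_c$ has derivative in $I_c$, so it is parallel.

For independent $x,y,z$, describe the planes in their span by unit normals $\theta$. By the preceding paragraph, the holonomy of $xyz$ is that of the connection around the spherical triangle
\[
\langle\theta,x\rangle\geq0,\qquad\langle\theta,y\rangle\leq0,\qquad\langle\theta,z\rangle\geq0.
\]
Its angles are $d(x,y)$, $d(y,z)$ and $\pi-d(x,z)$, so its area is $\exc(x,y,z)$. Hence $\|F_{yz}F_{xy}-F_{xz}\|\leq\kappa\exc(x,y,z)$. The spheres of radius $1/\kappa$ in the $E_x$, with the chordal metric, therefore form a metric action.

Identify $E_x$ with the space of pairs $(u,0)$ such that $u(x)=0$. For $x\perp y$, the definition shows that $u'=F_{xy}u$ has $u'(x)=\gamma_x\gamma_yu(y)$ and $u'(y)=0$, and agrees with $u$ on $\{x,y\}^\perp$. For orthonormal $x,y,z$, the holonomy $F_{zx}F_{yz}F_{xy}$ thus sends $(u(y),u(z))$ to $(\gamma_y\gamma_zu(z),\,\gamma_z\gamma_yu(y))$. This is not the identity.
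\end{proof}

\end{document}
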